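# Phase-Field Model of Cell Motility: Sharp Interface Limit in Higher Dimensions, Stable Velocities and Hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a model of a crawling cell in which a mass conserving Allen–Cahn equation is coupled through gradients to a polarization field. Berlyand, Potomkin and Rybalko derived its sharp interface limit formally and justified it in a 1D model problem. We justify the limit for the full system in every dimension $n\ge2$, without smallness of the coupling. The result holds for well prepared data, as long as the limiting motion is smooth and spectrally stable. For the standard potential, spectral stability turns out to be exactly parabolicity of the limiting equation. We also address two of their conjectures on the 1D problem. The conjectured description of stable velocities is true for the standard potential but false for general asymmetric ones. The conjectured hysteresis law, including its jumps, holds for the standard potential.

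## 1. Introduction

A keratocyte crawls by pushing its membrane forward with a network of actin filaments [1]. Phase-field models describe this process with a diffuse membrane, and a basic question is which law of motion they prescribe when the membrane becomes thin.

We consider the version of the model of Ziebert, Swaminathan and Aranson [2] studied by Berlyand, Potomkin and Rybalko [3, 4]:

$$\partial_t\rho_\varepsilon=\Delta\rho_\varepsilon-\varepsilon^{-2}W'(\rho_\varepsilon)-P_\varepsilon\cdot\nabla\rho_\varepsilon+\lambda_\varepsilon(t),\tag{1}$$

$$\partial_tP_\varepsilon=\varepsilon\Delta P_\varepsilon-\varepsilon^{-1}P_\varepsilon-\beta\nabla\rho_\varepsilon,\tag{2}$$

$$\lambda_\varepsilon(t)=\frac1{|\Omega|}\int_\Omega\big(\varepsilon^{-2}W'(\rho_\varepsilon)+P_\varepsilon\cdot\nabla\rho_\varepsilon\big)\,dx.\tag{3}$$

Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain and $\beta>0$. The phase field $\rho_\varepsilon$ satisfies the homogeneous Neumann condition, and the polarization $P_\varepsilon$ vanishes on $\partial\Omega$. The potential $W$ is smooth, vanishes at $0$ and $1$, is positive elsewhere, and has $\alpha_i:=W''(i)>0$ for $i=0,1$. We call $W=\frac14\rho^2(1-\rho)^2$ the *standard potential*.

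The system has neither a comparison principle nor a known gradient flow structure. Its sharp interface limit (SIL) was obtained formally in [3, 4]. It was justified for a 1D model problem, for small $\beta$ in [5] and along branches of stable velocities in [3, 4]. The limiting planar flow was analyzed in [6, 7], and (1)–(3) was simulated for small $\varepsilon$ in [8]. To our knowledge, convergence for $n\ge2$ has not been proved for any $\beta>0$. Without the field $P_\varepsilon$ it is due to Chen, Hilhorst and Logak [9].

In this work we first prove the SIL for $n\ge2$ (Theorem 1). We follow the scheme of de Mottoni and Schatzman [10], also used in [5, 9], which combines a high order approximate solution with an estimate for the linearized problem. The splitting of the error along the translation mode comes from [10, 11], and was applied to this model in 1D in [5]. The new ingredient is the linearized estimate. The coupling terms have size $1/\varepsilon$, and we show that they reduce to a parabolic equation with memory on the interface. Next we determine when the description of stable velocities conjectured in [3] is valid (Theorem 2). Finally, we prove the hysteresis conjecture of [3] for the standard potential (Theorem 3).

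## 2. Existence of solutions and sharp interface limit in dimension $n\ge2$

Let $\theta(z)$ solve $\theta''=W'(\theta)$ with $\theta(-\infty)=0$, $\theta(0)=\frac12$, $\theta(+\infty)=1$. Put $c_0=\int\theta'^2dz$ and

$$A_V=\partial_z^2+V\partial_z-1,\qquad \Psi(\cdot\,;V)=\beta A_V^{-1}\theta',\qquad \Phi(V)=\int\Psi\,\theta'^2\,dz .$$

Consider hypersurfaces $\Gamma(t)=\partial\omega(t)$ with $\overline{\omega(t)}\subset\Omega$. Let $\nu$ be the inward normal, $V$ the velocity in the direction $\nu$, and $\kappa$ the sum of the principal curvatures, positive for a ball. The law derived in [3] is

$$c_0V=c_0\kappa+\Phi(V)-\lambda(t),\qquad\int_{\Gamma(t)}V\,dS=0.\tag{4}$$

The polarization responds to a change of $V$ with a delay of order $\varepsilon$. This response is described by

$$M(s;V)=\int\theta'^2\,e^{sA_V}\Psi'\,dz,\qquad D(p;V)=c_0-\hat M(p;V),\tag{5}$$

where $\hat M$ is the Laplace transform in $s$, and primes on $\Psi$ denote $z$-derivatives.

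The operator $e^{sA_V}$ is the Fourier multiplier $e^{-s(1+\xi^2-iV\xi)}$. Hence, for Schwartz $u$, all Schwartz seminorms of $e^{sA_V}u$ and of its derivatives in $s$ and $V$ are $O(e^{-s/2})$, locally uniformly in $V$. In particular $\hat M=O(1/|p|)$. Since $\partial_V\Psi=-A_V^{-1}\Psi'$, we have $D(0;V)=c_0-\Phi'(V)$.

**Definition 1.** Let $b=|\omega|/\alpha_1+|\Omega\setminus\omega|/\alpha_0$. A smooth solution of (4) on $[0,T]$ is *spectrally stable* if the following hold for every $t\in[0,T]$.

- **(S1)** At each point of $\Gamma(t)$, $D(0;V)>0$, and $pD(p;V)\notin(-\infty,0]$ for $\operatorname{Re}p\ge0$, $p\ne0$.
- **(S2)** $bp+\int_{\Gamma(t)}D(p;V)^{-1}dS\ne0$ for $\operatorname{Re}p\ge0$.

Condition (S1) excludes growing ripples of wavelength $\sqrt\varepsilon$. Condition (S2) excludes a growing exchange of mass between the interface and the bulk. Both clearly hold if $\operatorname{Re}D(p;V)>0$ for $\operatorname{Re}p\ge0$.

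**Theorem 1.** *Let $n\ge2$, and let $\Gamma(t)$, $0\le t\le T$, be a smooth, spectrally stable solution of (4). For each $m\ge3$ there are $K$, $\varepsilon_0>0$ and functions $\rho_A,P_A$, defined for $\varepsilon<\varepsilon_0$, with the following properties.*

*(a) In a fixed neighborhood of $\Gamma(t)$,*
$$\rho_A=\theta(d_\varepsilon/\varepsilon)+O(\varepsilon),\qquad P_A=\Psi(d_\varepsilon/\varepsilon;V)\nu+O(\varepsilon).$$
*Here $d_\varepsilon$ is the signed distance to a hypersurface $\Gamma_\varepsilon(t)$ that is $O(\varepsilon)$-close to $\Gamma(t)$ in every $C^k$. Elsewhere $\rho_A=\mathbf 1_{\omega(t)}+O(\varepsilon)$ and $P_A=O(\varepsilon)$.*

*(b) Suppose that smooth initial data satisfy the boundary conditions and lie within $\varepsilon^{K+2}$ of $(\rho_A,P_A)|_{t=0}$ in $C^2(\overline\Omega)$. Then the solution of (1)–(3) exists on $[0,T]$, and*
$$\sup_{t\le T}\Big(\|\rho_\varepsilon-\rho_A\|_{C^1(\overline\Omega)}+\|P_\varepsilon-P_A\|_{C(\overline\Omega)}\Big)\le\varepsilon^m .$$

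*In particular, the set $\{\rho_\varepsilon(\cdot,t)=\frac12\}$ is at Hausdorff distance $O(\varepsilon)$ from $\Gamma(t)$.*

Theorem 2(b) below removes the spectral hypotheses in the main case.

**Corollary 1.** *For the standard potential and every $\beta>0$, the conclusions of Theorem 1 hold for every smooth solution of (4) on which $\Phi'(V)<c_0$.*

This is the entire range in which (4) is strictly parabolic. Where $\Phi'(V)>c_0$, the equation is backward parabolic. For an arbitrary potential, every smooth solution is spectrally stable when $\beta$ is small, by (15) below.

**Remark 1.** As in [9], the smooth limiting flow is assumed to exist and the data are prepared to high order. We do not treat initial layers when $n\ge2$, and we do not follow the interface after stability is lost. Both questions are addressed in 1D in Section 4.

### 2.1. The approximate solution

Parametrize a smooth family of hypersurfaces by $X(\sigma,t)$ with $\partial_tX=V\nu$. Use the coordinates $x=X+d\nu$ in a tube $|d|<2\delta$. In these coordinates

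$$\partial_t\to\partial_t-V\partial_d+d\,\mathcal T_1,\qquad\nabla\to\nu\partial_d+\mathcal T_1,\qquad\Delta\to\partial_d^2-(\kappa+O(d))\partial_d+\Delta_\Gamma+d\,\mathcal T_2,\tag{6}$$

where $\mathcal T_j$ denotes a tangential operator of order $j$ with smooth coefficients. Put $z=d/\varepsilon$. Let $\chi(d)$ be a cutoff supported in the tube and equal to $1$ for $|d|\le\delta$.

**Lemma 1.** *For each $K\ge3$ there are $\rho_A,P_A,\lambda_A(t)$ which satisfy Theorem 1(a) and the boundary conditions, solve (1)–(2) up to uniform errors $O(\varepsilon^K)$, and have $\int_\Omega\rho_A\,dx$ constant in time.*

*Proof.* We first expand around an arbitrary smooth pair $(\Gamma,\lambda)$, allowing a defect. We then choose the pair so that the defect is negligible.

Let $\mathcal X$ consist of the smooth functions of $(\sigma,t)$ with values in the Schwartz space in $z$. Let $\mathcal X_*$ consist of the sums $e_0(t)+e_1(t)\theta(z)+u$ with $u\in\mathcal X$ and $e_i$ smooth. The operator $A_V$ is invertible on $\mathcal X$. The operator $L=-\partial_z^2+W''(\theta)$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $\theta'$. If $F\in\mathcal X_*$ and $\int F\theta'dz=0$, variation of constants gives a unique $u\in\mathcal X_*$ with $Lu=F$ and $\int u\theta'dz=0$.

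Replace $\lambda_\varepsilon$ by $\lambda/\varepsilon$, and add the defect $\varepsilon^{-1}\sum_{j=0}^K\varepsilon^jg_j(\sigma,t)\theta'$ to the right side of (1). Insert
$$\rho=\theta+\sum_{j=1}^{K+1}\varepsilon^j\theta_j(z,\sigma,t),\qquad P=\sum_{j=0}^K\varepsilon^j\Psi_j(z,\sigma,t),$$
and Taylor expand the coefficients of (6) in $d=\varepsilon z$. Equating powers of $\varepsilon$ gives
$$A_V\Psi_j=\tilde F_j,\qquad L\theta_{j+1}=g_j\theta'+F_j\qquad(0\le j\le K).$$
Here $\tilde F_j\in\mathcal X$ depends on the $\theta_i$ with $i\le j$ and the $\Psi_i$ with $i<j$. The function $F_j\in\mathcal X_*$ depends on the $\theta_i,\Psi_i$ with $i\le j$. We solve recursively, choosing $g_j$ from the solvability condition. The first step gives $\Psi_0=\Psi\nu$ and

$$L\theta_1=(g_0+V-\kappa-\Psi)\theta'+\lambda,\qquad -c_0g_0=c_0(V-\kappa)-\Phi(V)+\lambda.\tag{7}$$

Use $\chi$ to join $\rho$ and $P$ to their limits at $z=\pm\infty$, which do not depend on $\sigma$. The equations with defect then hold in $\Omega$ up to $O(\varepsilon^K)$. Integration in the coordinates $(z,\sigma)$ gives
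$$\int_\Omega\rho\,dx=\sum_{j=0}^{K+1}\varepsilon^ja_j(t)+O(\varepsilon^{K+2})\quad\text{in }C^1[0,T],\qquad a_0=|\omega(t)|.$$
All the coefficients depend smoothly on any parameter on which $(\Gamma,\lambda)$ depends smoothly.

Now let $(\Gamma,\lambda)$ be the given solution of (4). Apply the construction to the normal graph $\Gamma_\varepsilon$ of $\sum_{j=1}^{K+1}\varepsilon^j\eta_j$ over $\Gamma$, and to $\lambda+\sum_{j=1}^{K+1}\varepsilon^j\lambda_j$. Expand $\sum\varepsilon^jg_j$, pulled back to $\Gamma$, and $\sum\varepsilon^j\dot a_j$ in powers of $\varepsilon$. The terms of order zero vanish by (4). The terms of order $j$ vanish if
$$D(0;V)\,\partial_t\eta_j-c_0(\Delta_\Gamma+|\nabla_\Gamma\nu|^2)\eta_j+\lambda_j\qquad\text{and}\qquad\frac d{dt}\int_\Gamma\eta_j\,dS$$
equal smooth functions determined at earlier steps.

Divide the first equation by $D(0;V)>0$, integrate over $\Gamma$, integrate by parts, and use the second equation. This expresses $\lambda_j$ as a known function plus $\int_\Gamma\varphi\eta_j\,dS$, with $\varphi$ smooth. What remains is a linear parabolic equation on a closed manifold with a smoothing rank one term. It has a smooth solution on $[0,T]$ with $\eta_j(0)=0$.

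The defect is now $O(\varepsilon^K)$, and the mass is constant up to $O(\varepsilon^{K+2})$ in $C^1[0,T]$. Subtracting a function of $t$ of this size from $\rho$ makes the mass exactly constant, at the cost of a further error $O(\varepsilon^K)$. ∎

In the rest of this section all geometric quantities refer to $\Gamma_\varepsilon$, which we write as $\Gamma$. They are smooth uniformly in $\varepsilon$. In the tube,

$$\rho_A=\theta+\varepsilon\theta_1+O(\varepsilon^2),\qquad\nabla\rho_A=\varepsilon^{-1}\theta'\nu+O(1),\qquad P_A=\Psi\nu+O(\varepsilon).\tag{8}$$

### 2.2. Two estimates for equations with memory

Let $0<T'\le T$, $\gamma\ge1$ and $\varepsilon\le1/\gamma$. We write
$$\|u\|^2=\int_0^{T'}e^{-2\gamma t}\|u(t)\|_{L^2}^2\,dt,$$
where $L^2$ is taken over the spatial domain of $u$, if there is one. The norms $\|u\|_1$ and $\|u\|_2$ use $H^1$ and $H^2$ instead. For functions on $\Gamma$ put
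$$[h]=\|h_t\|+\|h\|_2+\gamma\|h\|,\qquad\text{so that}\qquad\|h\|_1\le C\gamma^{-1/2}[h].$$
Constants do not depend on $\varepsilon,\gamma,T'$. All unknowns vanish at $t=0$ and are extended by zero to $t<0$.

Let $a(s;\sigma,t)$ be a kernel which is $O(e^{-cs})$ together with its first derivatives in $(\sigma,t)$. Define
$$(a\star u)(\sigma,t)=\int_0^\infty a(s;\sigma,t)\,u(\sigma,t-\varepsilon s)\,ds .$$
These operators are bounded in $\|\cdot\|$. Replacing $t$ by $t-\varepsilon s$ in a smooth coefficient costs $O(\varepsilon s)$. Hence, up to operators of norm $O(\varepsilon)$, they commute with smooth multipliers and compose by convolution of their kernels in $s$. Put $\mathcal D=c_0-M\star$, where $M=M(s;V(\sigma,t))$.

**Lemma 2.** *There is an operator $\mathcal N=c_0^{-1}+N\star$ with $\mathcal N\mathcal D=I+O(\varepsilon)$. For large $\gamma$, small $\varepsilon$, and any constant $b_\varepsilon=b+O(\varepsilon)$, functions $h(\sigma,t)$ and $k(t)$ satisfy*

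$$[h]\le C\|\mathcal Dh_t-c_0\Delta_\Gamma h\|,\qquad\|k\|\le C\Big\|\varepsilon b_\varepsilon\dot k+\int_\Gamma\mathcal Nk\,dS\Big\|.\tag{9}$$

*Proof.* By (S1) and compactness, $|D|$ is bounded below on $\operatorname{Re}p\ge-c$ for some $c>0$. Write
$$\frac1D=\frac1{c_0}+\frac{\hat M}{c_0^2}+\frac{\hat M^2}{c_0^2D}.$$
The last term and its $V$-derivative are analytic and $O(|p|^{-2})$ there. Inverting the Laplace transform on $\operatorname{Re}p=-c$ gives $1/D=c_0^{-1}+\hat N$ with an admissible kernel $N$. Thus $\mathcal N\mathcal D=I+O(\varepsilon)$.

For $\operatorname{Re}p\ge0$, $p\neq0$, the numbers $pD(p;V)/|p|$ are bounded and stay at a positive distance from $(-\infty,0]$. Near $p=0$ this follows from $D(0;V)>0$, near infinity from $D\to c_0$, and elsewhere from (S1) and compactness. Together with (S2), this gives
$$\big|pD(\varepsilon p;V)+c_0|\xi|^2\big|\ge c(|p|+|\xi|^2),\qquad\Big|\varepsilon b_\varepsilon p+\int_\Gamma D(\varepsilon p;V)^{-1}dS\Big|\ge c$$
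for $\operatorname{Re}p\ge0$ and $\xi\in\mathbb R^{n-1}$. These bounds survive the $O(\varepsilon)$ change from the limiting surface to $\Gamma_\varepsilon$.

Plancherel's theorem on $\operatorname{Re}p=\gamma$ now proves (9) for the operators with frozen coefficients, on $\mathbb R^{n-1}\times(0,\infty)$ and on $(0,\infty)$ respectively. The reciprocal symbols are bounded and analytic in $\operatorname{Re}p\ge\gamma$. So the inverse operators are causal, and the estimates also hold on $(0,T')$.

Take a partition of unity $\{\zeta\}$ in $(\sigma,t)$ with supports of diameter $\delta_1$. Freezing the coefficients at a point of $\operatorname{supp}\zeta$ changes $(\mathcal D\partial_t-c_0\Delta_\Gamma)(\zeta h)$ by at most
$$C(\delta_1+\varepsilon)[\zeta h]+C\|\zeta h\|_1 .$$
The commutator with $\zeta$ is bounded by $C_{\delta_1}(\|h\|_1+\varepsilon\|h_t\|)\le C_{\delta_1}\gamma^{-1/2}[h]$. Fix $\delta_1$ small, sum over $\zeta$, and take $\gamma$ large. This proves the first estimate.

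For the second, use a partition of unity in $t$ alone. The freezing error is at most $C(\delta_1+\varepsilon)\|\zeta k\|$ and the commutator is at most $C_{\delta_1}\varepsilon\|k\|$. Both are absorbed. ∎

### 2.3. The linearized system

Put $\mathcal L=\partial_t-\Delta+\varepsilon^{-2}W''(\rho_A)+P_A\cdot\nabla$.

**Proposition 1.** *Let $r,Q\in W^{2,1}_2(\Omega\times(0,T'))$ have zero initial data and satisfy the Neumann and Dirichlet conditions, respectively. Suppose that $\int_\Omega r\,dx=0$ and that, for some $\mu\in L^2(0,T')$,*

$$\mathcal Lr+Q\cdot\nabla\rho_A=\mu(t)+f_1,\qquad Q_t-\varepsilon\Delta Q+\varepsilon^{-1}Q+\beta\nabla r=f_2.\tag{10}$$

*Then, for a fixed large $\gamma$ and all small $\varepsilon$,*
$$\|r\|+\varepsilon\|\nabla r\|\le C(\|f_1\|+\|f_2\|).$$

*Proof. Step 1: splitting.* For $u=u(z,\sigma,t)$ let $E[u]=\varepsilon^{-1/2}\chi(d)u(d/\varepsilon,\sigma,t)$, and put $\phi=E[\theta']$. For a function $u$ on $\Omega$, let $\Pi u(\sigma,t)$ be the integral of $u\phi$ along the normal segment through $\sigma$, without a Jacobian. Both $E$ and $\Pi$ are uniformly bounded in $L^2$. Write
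$$r=h\phi+w,\qquad h=\Pi r/\Pi\phi,\qquad\Pi w=0 .$$
Put $\ell=\varepsilon^{1/2}\mu$ and
$$R=\gamma^{-1/2}[h]+\varepsilon^{1/2}\|\ell\|+\|f_1\|+\|f_2\|.$$
We write $O(R)$ for a function whose norm $\|\cdot\|$ is at most $CR$. Note that $\|h\|_1+\varepsilon[h]\le CR$. We shall prove that $[h]+\|\ell\|\le CR$.

*Step 2: the polarization.* With $V=V(\sigma,t)$, define
$$q=-\beta\int_0^\infty e^{sA_V}\theta''\;h(\sigma,t-\varepsilon s)\,ds .$$
Since $A_V\Psi'=\beta\theta''$, integration by parts gives
$$q=h\Psi'+\varepsilon q_1,\qquad q_1=-\int_0^\infty e^{sA_V}\Psi'\;h_t(\sigma,t-\varepsilon s)\,ds .$$
By the first formula, the tangential derivatives of $q$ and $q_z$ of order $j\le2$ are bounded by $C\|h\|_j$, also with polynomial weights in $z$. Moreover,
$$\|\varepsilon q_t-A_Vq+\beta h\theta''\|\le C\varepsilon\|h\|,$$
the error coming from the dependence of $V$ on $t$. By (6), the function $Q_2=Q-E[q]\nu$ therefore satisfies
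$$\partial_tQ_2-\varepsilon\Delta Q_2+\varepsilon^{-1}Q_2=-\beta\nabla w+O(R).$$
Testing with $e^{-2\gamma t}Q_2$ gives $\varepsilon^{-1}\|Q_2\|\le C(R+\|\nabla w\|)$.

*Step 3: the part $w$.* By (6), (8) and $L\theta'=0$,
$$\mathcal L(h\phi)+E[q]\,\nu\cdot\nabla\rho_A=E[Z]+O(R),$$
where
$$Z=(h_t-\Delta_\Gamma h+q_1)\theta'+\varepsilon^{-1}hB,\qquad B=(\kappa-V+\Psi)\theta''+\Psi'\theta'+W'''(\theta)\theta_1\theta'.$$
Indeed, all omitted terms are bounded by $C(\|h\|_1+\varepsilon\|h\|_2)$. Differentiating (7) in $z$ gives $B=g_0\theta''-L\theta_1'$. This yields the key cancellation
$$\int B\theta'\,dz=0 .$$
We also have $\|(1+|z|)Z\|\le C\varepsilon^{-1}R$. The first equation in (10) becomes

$$\mathcal Lw=\mu-E[Z]+\tilde f,\qquad\|\tilde f\|\le C(R+\|\nabla w\|).\tag{11}$$

Since $\Pi w=0$, at each time
$$\int_\Omega\big(\varepsilon^2|\nabla w|^2+W''(\rho_A)w^2\big)\,dx\ge c\int_\Omega\big(\varepsilon^2|\nabla w|^2+w^2\big)\,dx .$$
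To see this, take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|d|\le\sqrt\varepsilon$ and $\chi_1=0$ for $|d|\ge2\sqrt\varepsilon$. The localization error is at most $C\varepsilon\int w^2$. On $\operatorname{supp}\chi_2$ we have $W''(\rho_A)\ge c$. To $\chi_1w$ we apply the spectral gap of $L$ on each normal segment. There the Jacobian is $1+O(\sqrt\varepsilon)$, $\rho_A=\theta+O(\varepsilon)$, and $\Pi(\chi_1w)=\Pi((\chi_1-1)w)$ is exponentially small relative to $w$.

Testing (11) with $e^{-2\gamma t}w$ now gives
$$\|\nabla w\|^2+\varepsilon^{-2}\|w\|^2\le C(\varepsilon^{-1}R+\|\nabla w\|)\|w\|.$$
Thus $\varepsilon^{-1}\|w\|+\|\nabla w\|\le CR$, and then $\|w_t-\Delta w\|\le C\varepsilon^{-1}R$ by (11). Testing with $-e^{-2\gamma t}\Delta w$ and using elliptic regularity, we obtain

$$\varepsilon^{-1}\|w\|+\|\nabla w\|+\varepsilon\|w\|_2\le CR.\tag{12}$$

*Step 4: the equation for $h$.* Apply $\Pi$ to (11), writing $\mathcal L$ in the coordinates (6).

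- The terms $\partial_tw$ and $\Delta_\Gamma w$ drop out, because $\phi$ depends only on $d$ and $\Pi w=0$.
- The first order terms are bounded by $C\|\nabla w\|$, and $\|\Pi(d\,\mathcal T_2w)\|\le C\varepsilon\|w\|_2$.
- After two integrations by parts, $\|\Pi(-w_{dd}+\varepsilon^{-2}W''(\rho_A)w)\|\le C\varepsilon^{-1}\|w\|$, since $L\theta'=0$.

Hence $\Pi\mathcal Lw=O(R)$ by (12). Next, $\Pi\mu=\ell+O(R)$ and $\Pi E[Z]=\int Z\theta'dz+O(R)$. The cancellation and (5) give

$$\mathcal Dh_t-c_0\Delta_\Gamma h=\ell+O(R).\tag{13}$$

*Step 5: the multiplier.* Put $\psi_1=\rho_A$ and $\psi_0=1-\rho_A$. The numbers $v_i=\int_\Omega\psi_i\,dx$ are constant in time and bounded below, and $b_\varepsilon:=v_0/\alpha_0+v_1/\alpha_1=b+O(\varepsilon)$. Let
$$y_i=\varepsilon^{-1/2}\int_\Omega w\psi_i\,dx,\qquad H=\varepsilon^{-1/2}\int_\Omega h\phi\,dx .$$
The constraint on $r$ reads $y_0+y_1=-H$. Also $H=\int_\Gamma hJ\,dS$ with $J=1+O(\varepsilon)$ in $C^1$, so $\dot H=\int_\Gamma h_t\,dS+O(R)$.

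Test (11) with $\varepsilon^{1/2}\psi_i$. Use (12) together with
$$\|(\partial_t+\Delta)\psi_i\|_{L^2(\Omega)}\le C\varepsilon^{-3/2},\qquad\|(W''(\rho_A)-\alpha_i)\psi_i\|_{L^2(\Omega)}\le C\varepsilon^{1/2},$$
and $\|E[Z]\|_{L^1(\Omega)}\le C\varepsilon^{1/2}\|(1+|z|)Z\|_{L^2}$. The result is
$$\varepsilon\dot y_i+\varepsilon^{-1}\alpha_iy_i=v_i\ell+O(R).$$

Set $k=-H/(\varepsilon b_\varepsilon)$ and $x_i=y_i-\varepsilon v_ik/\alpha_i$. Then $x_0+x_1=0$. Since $\varepsilon\dot H=O(R)$,
$$\varepsilon\dot x_i+\varepsilon^{-1}\alpha_ix_i=v_i(\ell-k)+O(R).$$
Multiply by $e^{-2\gamma t}x_i/v_i$, sum over $i$ and integrate. The term with $\ell-k$ cancels, so $\varepsilon^{-1}\|x_i\|\le CR$. Adding the two equations then gives the first of the relations

$$\ell=k+O(R),\qquad\varepsilon b_\varepsilon\dot k+\int_\Gamma h_t\,dS=O(R).\tag{14}$$

The second is the formula for $\dot H$.

*Step 6: conclusion.* Apply $\mathcal N$ to (13) and integrate over $\Gamma$. One integration by parts shows that $\int_\Gamma\mathcal N\Delta_\Gamma h\,dS$ has norm at most $C\|h\|_1$. Therefore $\int_\Gamma h_t\,dS=\int_\Gamma\mathcal Nk\,dS+O(R)$.

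By (14) and the second estimate in (9), $\|k\|+\|\ell\|\le CR$. By (13) and the first estimate, $[h]\le CR$. Fixing $\gamma$ large and then taking $\varepsilon$ small, we obtain $R\le C(\|f_1\|+\|f_2\|)$. Finally, $\|r\|+\varepsilon\|\nabla r\|\le CR$ by (12). ∎

### 2.4. Proof of Theorem 1

Let $r^0(x)$ and $Q^0(x)$ be the initial values of $\rho_\varepsilon-\rho_A$ and $P_\varepsilon-P_A$. Put
$$r=\rho_\varepsilon-\rho_A-r^0,\qquad Q=P_\varepsilon-P_A-Q^0.$$
The system (1)–(3) is semilinear, so its solution exists as long as $\rho_\varepsilon$ is bounded in $C^1$ and $P_\varepsilon$ is bounded. Both $\rho_\varepsilon$ and $\rho_A$ conserve mass, so $\int r\,dx=0$.

Let $[0,T']$ be an interval on which $|r|+|Q|\le\varepsilon^3$. There (10) holds with $\mu=\lambda_\varepsilon-\lambda_A$ and
$$|f_1|\le C(\varepsilon^K+\varepsilon|r|+\varepsilon^3|\nabla r|),\qquad|f_2|\le C\varepsilon^K .$$
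Proposition 1 gives $\|r\|+\varepsilon\|\nabla r\|\le C\varepsilon^K$.

On the same interval, $r_t-\Delta r$ equals a function bounded by $C(1+|\nabla r|)$ minus its spatial mean. Parabolic $L^{n+3}$ estimates bound $r$ in $W^{2,1}_{n+3}$, uniformly in $\varepsilon$ and $T'$. So $r$ and $\nabla r$, extended by zero to $t<0$, are uniformly Hölder continuous. Interpolation with the $L^2$ bound gives
$$|r|+|\nabla r|\le C\varepsilon^{\vartheta(K-1)},$$
where $\vartheta\in(0,1)$ depends only on $n$. The maximum principle for the second equation in (10) gives the same bound for $|Q|$.

Choose $K$ with $\vartheta(K-1)>m+1$. For small $\varepsilon$ the assumed bound is strictly improved. By continuation it holds on $[0,T]$, and (b) follows. ∎

## 3. Stable velocities

Following [3], a velocity $V$ is *stable*, written $V\in\mathcal S$, if the operator
$$\mathcal A_VU=A_VU+c_0^{-1}\Psi'\int\theta'^2U\,dz$$
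on $L^2(\mathbb R)$ has its spectrum in the open left half-plane. This operator is the linearization of the system (17) below in the time $t/\varepsilon$. (In the arXiv version of [3] the last term is printed with the opposite sign.) The spectrum of $A_V$ lies in $\operatorname{Re}p\le-1$ and the perturbation has rank one. So $V\in\mathcal S$ if and only if $D(\cdot\,;V)$ has no zeros in $\operatorname{Re}p\ge0$.

By [3], the condition $\Phi'(V)<c_0$ is necessary for stability, and it is conjectured there that the monotonicity of $c_0V-\Phi(V)$ governs stability. For the standard potential, sufficiency was established for $V<\sqrt2$ and checked numerically otherwise.

**Theorem 2.**

*(a) If $W(\rho)=W(1-\rho)$ and $W$ is nondecreasing on $[0,\frac12]$, then $\mathcal S=\{V:\Phi'(V)<c_0\}$ for every $\beta$.*

*(b) For the standard potential, $\operatorname{Re}D(p;V)\ge\min\{c_0,\,c_0-\Phi'(V)\}$ for all $V$ and all $\operatorname{Re}p\ge0$.*

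*(c) Let $W''(0)\ne W''(1)$. For at least one of the potentials $W(\rho)$ and $W(1-\rho)$, there is a velocity $V_*$ with $\Phi'(V_*)=0$ which is unstable for all large $\beta$.*

Part (c) applies to the potential $\frac14\rho^2(1-\rho)^2(1+\rho^2)$ used in [3]. It shows that, for general $W$, parabolicity does not imply (S1).

*Proof.* Let $G(y)=\int\theta'(z)^2\theta'(z+y)\,dz$ and $G_s=e^{s\partial_y^2}G$. Since $e^{sA_V}u=e^{-s}(e^{s\partial_z^2}u)(\cdot+Vs)$,

$$\Phi(V)=-\beta\int_0^\infty e^{-s}G_s(Vs)\,ds,\qquad\partial_sM(s;V)=\beta e^{-s}G_s'(Vs).\tag{15}$$

In particular $\int_0^\infty|M|\,ds\le\beta\sup|G'|$. Integration by parts also gives
$$pD(p;V)=c_0p+\int_0^\infty(1-e^{-ps})\,\partial_sM\,ds .$$

(a) If $D(0;V)\le0$, then $D$ has a zero on $[0,\infty)$, because $D(+\infty;V)=c_0$. Assume now that $D(0;V)>0$.

The function $\theta'$ is even and nonincreasing on $(0,\infty)$. Convolution preserves this class, so $yG_s'(y)\le0$. For $V\ge0$ we get $M\ge0$, and hence $|\hat M|\le\Phi'(V)<c_0$. For $V<0$ we get $\partial_sM\ge0$. Then either $M\equiv0$, or $\operatorname{Re}(pD)>0$ for all $p\neq0$ with $\operatorname{Re}p\ge0$. In all cases $D$ has no zeros in the closed right half-plane.

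(b) For $V\ge0$, use $|\hat M|\le\Phi'(V)$ again. For $V<0$, note that $\theta'$ is a multiple of $\operatorname{sech}^2(z/2\sqrt2)$, whose Fourier transform is positive. Therefore

$$e^{-s}G_s(y)=\int_0^\infty\hat G(\xi)\,e^{-(1+\xi^2)s}\cos(\xi y)\,d\xi\qquad\text{with }\hat G>0.\tag{16}$$

Thus $\partial_sM$ is a positive superposition of the functions $e^{-as}\sin(cs)$, with $a=1+\xi^2$ and $c=\xi|V|$. For real $\tau\ne0$,
$$\operatorname{Re}D(i\tau;V)=c_0+\int_0^\infty\frac{\sin\tau s}{\tau}\,\partial_sM\,ds,$$
and
$$\int_0^\infty e^{-as}\sin(cs)\frac{\sin\tau s}{\tau}\,ds=\frac{2ac}{(a^2+(c-\tau)^2)(a^2+(c+\tau)^2)}\ge0 .$$
So $\operatorname{Re}D\ge c_0$ on the imaginary axis. By the maximum principle the same holds in the right half-plane.

(c) By (15), $\Phi$ is negative and vanishes at $\pm\infty$. It therefore has a minimum point $V_*$, which does not depend on $\beta$.

Suppose that $M(\cdot\,;V_*)\equiv0$. Then $G_s'(V_*s)=0$ for all $s>0$, that is,
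$$\int e^{-y^2/4s}\,e^{V_*y/2}G'(y)\,dy=0\qquad(s>0).$$
By uniqueness of the Laplace transform, $e^{V_*y/2}G'(y)$ is odd. It decays exponentially on one half-line, hence on both. Integrating by parts, we get $V_*\int e^{V_*y/2}G\,dy=0$. So $V_*=0$ and $G$ is even.

On the other hand, $\int e^{ay}G\,dy=\int\theta'^2e^{-az}dz\int\theta'e^{az}dz$ is finite exactly when
$$-\min\{\sqrt{\alpha_0},2\sqrt{\alpha_1}\}<a<\min\{\sqrt{\alpha_1},2\sqrt{\alpha_0}\}.$$
This interval is not symmetric when $\alpha_0\ne\alpha_1$, a contradiction.

Hence $\hat M(p_*;V_*)\neq0$ for some real $p_*>0$. Replacing $W(\rho)$ by $W(1-\rho)$ changes $\Phi(V)$ into $\Phi(-V)$ and $M(s;V)$ into $-M(s;-V)$. So we may assume that $\hat M(p_*;V_*)>0$. Since $M$ is proportional to $\beta$, we have $D(p_*;V_*)<0<c_0=D(0;V_*)$ for large $\beta$. Thus $D$ has a positive zero. ∎

## 4. Jumps and hysteresis in the 1D model problem

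The model problem of [3] is (1)–(2) on $\mathbb R$, with $\lambda_\varepsilon$ replaced by a given force $F(t)/\varepsilon$. The initial data are $\theta(x/\varepsilon)+\varepsilon u_\varepsilon(x/\varepsilon)$ and $p_\varepsilon(x/\varepsilon)$. Assume that $u_\varepsilon\perp\theta'$, that $\|u_\varepsilon\|_{L^2}+\varepsilon\|u_\varepsilon\|_{L^\infty}$ is bounded, and that $p_\varepsilon$ is bounded in $L^2\cap W^{1,\infty}$. By [3, Theorem 3], proved in [4], the interface velocity $V_\varepsilon$ then satisfies

$$c_0V_\varepsilon=\int\theta'^2\Psi_\varepsilon\,dz-F(t)+O(\varepsilon),\qquad\varepsilon\partial_t\Psi_\varepsilon=A_{V_\varepsilon(t)}\Psi_\varepsilon-\beta\theta',\tag{17}$$

with the error uniform on $[0,T]$. We consider arbitrary solutions of (17) with $\Psi_\varepsilon(\cdot,0)$ bounded in $L^2$.

Throughout this section $W$ is the standard potential, $F$ is continuous, and
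$$f(V)=c_0V-\Phi(V),\qquad g=-F.$$
By (15) and (16), $f$ is real analytic, $f'\ge c_0$ on $(-\infty,0]$, and $f(\pm\infty)=\pm\infty$.

Theorem 4 of [3] shows that $V_\varepsilon$ follows a stable branch of $f(V)=g(t)$ until the branch ends. It was conjectured there, with numerical support, that the velocity then jumps to another branch and traces a hysteresis loop.

To state this law, let $g$ be strictly monotone on each interval $[t_j,t_{j+1}]$ of a finite partition of $[0,T]$. Let $V(0)=V_0$, where $f(V_0)=g(0)$ and $f'(V_0)>0$. For $t\in(t_j,t_{j+1}]$ define
$$V(t)=\begin{cases}\min\{v\ge V(t_j):f(v)=g(t)\}&\text{if $g$ increases on }[t_j,t_{j+1}],\\[2pt] \max\{v\le V(t_j):f(v)=g(t)\}&\text{if $g$ decreases on }[t_j,t_{j+1}].\end{cases}$$
Call $t$ a *fold time* if $V(t)$ is a local extremum point of $f$. There are finitely many fold times. At all other times, $f$ is strictly increasing near $V(t)$.

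**Theorem 3.** *Let $\beta>0$ be arbitrary.*

*(a) Whatever the initial data, $V_\varepsilon(t)$ converges to the root of $f(V)=g(t)$ at each $t\in(0,T)$ for which this root is unique.*

*(b) Let $g$ and $V$ be as above, and suppose that no $t_j$ is a fold time. If $\Psi_\varepsilon(\cdot,0)\to\Psi(\cdot\,;V_0)$ in $L^2$, then $V_\varepsilon\to V$ locally uniformly on $(0,T)$ minus the fold times.*

When $\max\Phi'>c_0$, the function $f$ is not monotone, and (b) gives the conjectured loop. The proof rests on the fact that, on the fast time scale, the velocity can change sign in only one direction. For a bounded function $v$ on $\mathbb R$ put
$$\mathcal F[v](\tau)=-\beta\int_0^\infty e^{-s}G_s(y(s))\,ds,\qquad y(s)=\int_{\tau-s}^\tau v .$$

**Lemma 3.** *Let $v$ be a bounded solution on $\mathbb R$ of $c_0v=g+\mathcal F[v]$, where $g$ is a constant.*

1. *If $v\le0$ on $(-\infty,0]$, then $v$ is constant there and $f(v(0))=g$.*
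2. *If $v\le v(0)$ on $(-\infty,0]$, then $f(v(0))\le g$.*
3. *If $v\ge v(0)\ge0$ on $(-\infty,0]$, then $f(v(0))\ge g$.*
4. *If $g>f(0)$, then $v>0$ everywhere.*

*Proof.* For $s>0$ the function $G_s$ is even, and $yG_s'(y)<0$ for $y\ne0$. Differentiating the equation gives

$$c_0v'(\tau)=-\beta\int_0^\infty e^{-s}G_s'(y(s))\,\big(v(\tau)-v(\tau-s)\big)\,ds.\tag{18}$$

In particular the translates of $v$ are locally precompact, and their limits are again solutions.

To prove 1, let $\bar v$ be the supremum of $v$ on $(-\infty,0]$. Some limit $u$ of translates satisfies $u\le u(0)=\bar v\le0$ on $(-\infty,0]$, so $u'(0)\ge0$. The integrand in (18) for $u$ at $\tau=0$ is nonnegative, so it must vanish. For each $s$, either $u(-s)=u(0)$, or $y(s)=0$. In the latter case $u=0$ on $[-s,0]$, and again $u(-s)=u(0)$. Thus $u$ is constant on $(-\infty,0]$ and $f(\bar v)=g$. The same argument applies to the infimum. Since $f$ is injective on $(-\infty,0]$, assertion 1 follows.

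Now suppose that $v(\tau)=0$. Since $y'(s)=v(\tau-s)$, formulas (18) and (16) and an integration by parts in $s$ give
$$c_0v'(\tau)=-\beta\int_0^\infty\!\!\int_0^\infty\hat G(\xi)(1+\xi^2)e^{-(1+\xi^2)s}\big(1-\cos\xi y(s)\big)\,d\xi\,ds .$$
This is negative unless $v=0$ on $(-\infty,\tau]$, in which case $v\equiv0$ by Gronwall's inequality. So a nonzero solution has at most one zero, and there it passes from positive to negative values.

In 2, the case $v(0)\le0$ is covered by 1. If $v(0)>0$, then $v>0$ on $(-\infty,0]$. Hence $0\le y(s)\le v(0)s$ at $\tau=0$, and $\mathcal F[v](0)\le\Phi(v(0))$ by (15).

In 3, we have $y(s)\ge v(0)s\ge0$, which gives $\mathcal F[v](0)\ge\Phi(v(0))$.

In 4, if $v\le0$ at some point, then $v\le0$ from that point on. A limit of translates towards $+\infty$ is then a nonpositive solution, and 1 gives $g\le f(0)$. ∎

*Proof of Theorem 3.* Put $v_\varepsilon(\tau)=V_\varepsilon(\varepsilon\tau)$, extended by a constant to $\tau<0$. Duhamel's formula in (17) shows that $v_\varepsilon$ is uniformly bounded and that
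$$c_0v_\varepsilon(\tau)=g(\varepsilon\tau)+\mathcal F[v_\varepsilon](\tau)+o(1)+O(e^{-\tau}).$$
In case (b), extend $V_\varepsilon$ by $V_0$ and $g$ by $g(0)$ to negative times. The equation then holds for all $\tau\le T/\varepsilon$ without the last term. In this case we may also take $v_\varepsilon$ continuous, by replacing it with $c_0^{-1}(g+\mathcal F[v_\varepsilon])=v_\varepsilon+o(1)$.

The functions $\mathcal F[v_\varepsilon]$ are uniformly Lipschitz. Hence, if $t_\varepsilon\to t\in(0,T)$, a subsequence of $V_\varepsilon(t_\varepsilon+\varepsilon\,\cdot)$ converges locally uniformly to a solution as in Lemma 3, with the constant $g(t)$. In case (b) this also holds for $t=0$.

We use half-relaxed limits, as in [12]. Let $\overline V(t)$ and $\underline V(t)$ be the upper and lower limits of $V_\varepsilon(t')$ as $\varepsilon\to0$ and $t'\to t$. The rescaled limits at $t$ take values in $[\underline V(t),\overline V(t)]$, and each endpoint is attained at $\tau=0$ by one of them. Lemma 3 gives, at each $t\in(0,T)$:

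- **(C1)** $f(\overline V)\le g$.
- **(C2)** If $\overline V\le0$, then $\underline V=\overline V$ and $f(\overline V)=g$.
- **(C3)** If $\underline V\ge0$, then $f(\underline V)\ge g$.
- **(C4)** If $g>f(0)$, then $\underline V\ge0$.

(a) Let $V$ be the unique root. By (C1), $\overline V\le V$. If $V\le0$, apply (C2). If $V>0$, then $g>f(0)$, and (C4) and (C3) give $\underline V\ge V$.

(b) We argue by induction on $j$. Assume that $V_\varepsilon(t')\to V(t_j)$ as $\varepsilon\to0$ and $t'\to t_j$ with $t'\le t_j$. This is true for $j=0$. For $t\in(t_j,T)$ we have two barriers:

- If $v^+>V(t_j)$ and $f(v^+)>g$ on $[t_j,t]$, then $\overline V(t)\le v^+$.
- If $0\le v^-<V(t_j)$ and $f(v^-)<g$ on $[t_j,t]$, then $\underline V(t)\ge v^-$.

Indeed, the strict inequality persists slightly beyond $t$. If $V_\varepsilon$ reached $v^\pm$ in this larger interval along a sequence $\varepsilon\to0$, then rescaling at the first such time would contradict assertion 2 or 3 of Lemma 3.

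Let $t\in(t_j,t_{j+1}]$, $t<T$, be a time which is not a fold time.

Suppose that $g$ increases. Letting $v^+\downarrow V(t)$ gives $\overline V(t)\le V(t)$. If $V(t)\le0$, we conclude by (C2). Otherwise $\underline V(t)\ge\max\{V(t_j),0\}$. This follows by letting $v^-\uparrow V(t_j)$ if $V(t_j)>0$, and from (C4) if $V(t_j)\le0$. Since $f<g(t)$ on $[V(t_j),V(t))$, (C3) gives $\underline V(t)\ge V(t)$.

Suppose that $g$ decreases. Letting $v^+\downarrow V(t_j)$ gives $\overline V(t)\le V(t_j)$. Since $f>g(t)$ on $(V(t),V(t_j)]$, (C1) improves this to $\overline V(t)\le V(t)$. If $V(t)\le0$, we conclude by (C2). Otherwise we let $v^-\uparrow V(t)$ and obtain $\underline V(t)\ge V(t)$.

Thus $\underline V(t)=\overline V(t)=V(t)$ at all such times. This continues the induction and proves the locally uniform convergence. ∎
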